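\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\Log}{\operatorname{Log}}
\newcommand{\wS}{w_{\mathrm S}}\newcommand{\rS}{\rho_{\mathrm S}}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem*{thrA}{Theorem~\ref{Annulus}}
\newtheorem*{thrB}{Theorem~\ref{Schur}}
\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{ex}[thr]{Example}

\title{Positive Traces on Quantized $K$-Theoretic Coulomb Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

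\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ be the quantized $K$-theoretic Coulomb branch of a connected reductive group $G$ and a representation $N$, with $0<q<1$. For masses satisfying $q<|m_i|<q^{-1}$ we identify the positive traces on $\cA$ with a cone of Weyl-invariant theta functions. For the Schur conjugation and arbitrary Hermitian masses we prove that a positive trace exists exactly in this range and is unique up to scaling. This confirms an expectation of Gaiotto and Teschner for all $(G,N)$. When $G$ is a torus we classify positive traces for all masses. The case $G=\CC^\times$ is Klyuev's classification for generalized $q$-Weyl algebras.
\end{abstract}

\section{Introduction}

Fix a complex algebra $\cA$ with an antilinear automorphism $\rho$. A linear functional $T$ on $\cA$ is a \emph{positive trace} if $(a,b)=T(a\rho(b))$ is a positive definite Hermitian form. It is a \emph{nonnegative trace} if this form is Hermitian and positive semidefinite. Hermitian symmetry gives $T(ab)=T(b\rho^2(a))$, so $T$ is a twisted trace. Traces of either kind form a convex cone.

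Etingof, Klyuev, Rains and Stryker~\cite{EKRS} found this cone for quantized Kleinian singularities of type $A$, and Klyuev~\cite{K1} found it for generalized $q$-Weyl algebras. The latter are the quantized $K$-theoretic Coulomb branches~\cite{BFN} of $G=\CC^\times$. We treat every $G$ and every representation $N$.

The main motivation is the Schur quantization of Gaiotto and Teschner~\cite{GT}; see also~\cite{G}. There the Schur index of a four-dimensional gauge theory defines a trace for a distinguished conjugation $\rS$. It is expected to be the only positive trace up to scaling; see \cite[Section~1.3]{GT} and the introduction of~\cite{KV}. Uniqueness was proved by Klyuev~\cite{K2} for generalized $q$-Weyl algebras, and by Klyuev and Vulakh~\cite{KV} for an algebra containing the Coulomb branches of the pure $\mathrm{SL}(2)$ and $\mathrm{PGL}(2)$ theories. In the homological setting Klyuev classified positive traces for abelian $G$~\cite{K3} and constructed the sphere trace for conical theories~\cite{K4}, noting that the construction also works in $K$-theory. We know of no earlier classification for nonabelian groups of higher rank.

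An element $a\in\cA$ is a $q$-difference operator on a maximal torus $\TT\subset G$, invariant under the Weyl group $W$. Let $a_0$ be its constant term. The algebra is built from operators $r^\lambda$, indexed by cocharacters, with $r^\lambda r^{-\lambda}=P_\lambda(q^\lambda z)$. The conjugations we consider have the form $\rho(z^\chi)=z^{-\chi}$, $\rho(r^\lambda)=u_\lambda(q^{-\lambda}z)r^{-\lambda}$. With $\alpha$ running over the roots, $\xi_i$ over the nonzero weights of $N$, and $m_i$ the masses, put
\[
\vartheta(y)=(qy;q^2)_\infty(q/y;q^2)_\infty,\qquad
\wS(z)=\frac{\prod_\alpha\vartheta(q^{-1}z^\alpha)}{\prod_i\vartheta(m_iz^{\xi_i})}.
\]
This is the integrand of the Schur index. Let $C_\rho$ be the cone of nonzero $W$-invariant holomorphic functions $f$ on $\TT$ such that $u_\lambda(z)P_\lambda(z)(f\wS)(q^{-\lambda}z)$ is nonnegative on the compact torus $\TT_c$ for every $\lambda$.

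In Section~\ref{SecFormula} we show that, for any masses, a positive trace is given on a nonzero ideal by integration against $f\wS$ with $f\in C_\rho$. This is the main new step. A positive functional on $\CC[\TT]^W$ need not be a measure on $\TT_c$, so the method of~\cite{K1} does not apply directly. We use instead that in a generic magnetic charge the left and right actions of $\CC[\TT]^W$ together generate a ring birational to $\CC[\TT]$. On its conductor the characters of $\TT$ act by isometries.

In Section~\ref{SecAnnulus} we deduce the classification.

\begin{thrA}
Suppose that $q<|m_i|<q^{-1}$ for all $i$, and let $\rho$ be any conjugation. The formula
$T_f(a)=\int_{\TT_c}a_0f\wS\,dz$
defines an isomorphism from $C_\rho$ onto the cone of positive traces on $\cA$. Every nonzero nonnegative trace is positive.
\end{thrA}

We call the masses \emph{Hermitian} if the list of pairs $(\xi_i,m_i)$ is stable under $m\mapsto 1/\bar m$. This includes the physical case $|m_i|=1$. For such masses Theorem~\ref{Dimension} says when $C_\rho$ is nonempty and gives its dimension. The contour shift showing that $T_f$ is a trace follows \cite{GT,K1,K4}. The new assertion is that there are no other positive traces.

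In Section~\ref{SecGeneral} we drop the bound on the masses. For the Schur conjugation the answer is complete.

\begin{thrB}
For any $(G,N)$ and any Hermitian masses, a $\rS$-positive trace exists if and only if $q<|m_i|<q^{-1}$ for all $i$. It is then unique up to a positive factor, and equals $a\mapsto\int_{\TT_c}a_0\wS\,dz$.
\end{thrB}

Theorem~\ref{Abelian} treats all masses and all conjugations when $G$ is a torus. It is a multiplicative counterpart of the classification in~\cite{K3}, and in rank one it gives \cite[Theorem~4.7]{K1}. We do not determine the whole cone when $G$ is nonabelian, some mass lies outside the open annulus, and $\rho\ne\rS$. In that case we prove only Theorem~\ref{Weight}.

\section{An integral formula for traces}\label{SecFormula}

\subsection{Preliminaries}

Throughout, $0<q<1$. Let $X$ and $\Lambda$ be the character and cocharacter lattices of $\TT$, with dual $W$-invariant Euclidean norms. Write $W_\mu$ for the stabilizer of $\mu$, and $\Sym=\sum_{\sigma\in W}\sigma$. Define $\Log z\in\Lambda\otimes\RR$ by $z\in q^{\Log z}\TT_c$. The \emph{tube} over a subset of $\Lambda\otimes\RR$ is its preimage under $\Log$. An integral with no domain indicated is over $\TT_c$, for the Haar probability measure.

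Let $z\mapsto z^*$ be the antiholomorphic involution fixing $\TT_c$, and put $F^*(z)=\overline{F(z^*)}$. A \emph{monomial} is a nonzero multiple of a character. A function $F$ is \emph{quasiperiodic} if each $F(q^{2\lambda}z)$, $\lambda\in\Lambda$, is a monomial times $F(z)$. A \emph{root divisor} is an irreducible component of a set $\{z^\alpha=q^{2k}\}$ with $\alpha$ a root and $k\in\ZZ$.

We use two elementary facts.
\begin{itemize}
\item[(F1)] A meromorphic function with a pole along a component of $\{z^\chi=c\}$, $|c|=1$, is not integrable on $\TT_c$.
\item[(F2)] A nonzero Laurent polynomial cannot vanish at $q^{2\mu}z_0$ for all $\mu$ in a subset of $\Lambda$ that contains arbitrarily large lattice cubes.
\end{itemize}

Assign a mass in $\CC^\times$ to each irreducible summand of $N$. Let $\xi_i$ be the nonzero weights of $N$, with multiplicity, and $m_i$ their masses. The monomials $y_i=m_iz^{\xi_i}$ are permuted by $W$. The masses are Hermitian when $y\mapsto1/y^*$ also permutes them. Put
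\[
[y]_k=\prod_{j=0}^{k-1}(1-q^{k-1-2j}y),\qquad
p_\lambda=\prod_{\xi_i(\lambda)<0}[y_i]_{-\xi_i(\lambda)},\qquad
P_\lambda=p_\lambda p_{-\lambda}.
\]
Let $(D^\lambda F)(z)=F(q^{2\lambda}z)$ and $r^\lambda=p_\lambda(q^\lambda z)D^\lambda$. Then $\cB=\bigoplus_\lambda\CC[\TT]r^\lambda$ is an algebra, the Coulomb branch of $(\TT,N)$ \cite[Section~4]{BFN}. Let $\cB_\loc$ be obtained from it by inverting all $1-q^{2k}z^\alpha$. We write
\[
r^\lambda[F]=F(q^\lambda z)r^\lambda,\qquad a=\sum_\lambda r^\lambda[a_\lambda]\quad(a\in\cB_\loc).
\]
In this notation $r^\lambda[F]\,r^{-\lambda}[F']=(P_\lambda FF')(q^\lambda z)$.

\begin{defn}
Put $\cA_0=\CC[\TT]^W$. Replace each $m_i$ by $tm_i$, where $t$ is an invertible variable. Let $\cA_t$ be the algebra of $W$-invariant elements of the resulting $\cB_\loc$ that preserve $\cA_0[t^{\pm1}]$. The algebra $\cA$ is the image of $\cA_t$ under $t\mapsto1$.
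\end{defn}

This is the residue description, in the style of~\cite{GKV}, of the Braverman--Finkelberg--Nakajima algebra. Klyuev~\cite{K4} proves it in homology and states that the proof carries over to $K$-theory; for pure $\mathrm{GL}_n$ see~\cite{SS}. We take it as the definition, and no proof below uses the geometric construction. The next lemma is the multiplicative form of \cite[Proposition~2.1]{K4}.

\begin{lem}\label{Residues}
Let $c_\lambda$ be rational functions with poles only on root divisors. The operator $\sum c_\lambda D^\lambda$ maps $\cA_0$ into $\CC[\TT]$ if and only if the following holds. Along each root divisor $H\subset\{z^\alpha=q^{2k}\}$, every $c_\lambda$ has at most a simple pole, and $c_\lambda+c_{\lambda'}$ has none, where $\lambda'=s_\alpha\lambda-k\alpha^\vee$.
\end{lem}

\begin{proof}
The involution $s(z)=q^{2k\alpha^\vee}s_\alpha z$ fixes $H$ pointwise, and $R(q^{2\lambda'}z)=R(q^{2\lambda}s(z))$ for $R\in\cA_0$. This proves sufficiency.

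Conversely, take a generic $z\in H$. Only $1$ and $s_\alpha$ act trivially on the identity component of $\ker\alpha$. So the finitely many relevant points $q^{2\lambda}z$ are $W$-conjugate only in the pairs $\lambda,\lambda'$, and $q^{2\lambda}z$ has trivial stabilizer if $\lambda\neq\lambda'$. Apply the operator to $R\in\cA_0$ that equals $1$ to high order at one of these orbits and $0$ to high order at the others. This shows that $c_\lambda+c_{\lambda'}$ is regular. If $\lambda\ne\lambda'$, we may instead prescribe the jet of a local equation $e$ of $H$ with $e\circ s=-e$. Hence $e(c_\lambda-c_{\lambda'})$ is regular too.
\end{proof}

\begin{lem}\label{Properties}
The algebra $\cA$ has the following properties.
\begin{enumerate}
\item $\cB^W\subset\cA$ and $\cA\cap\CC(\TT)=\cA_0$.
\item For $a\in\cA$, the poles of $a_\lambda$ are simple and lie on the divisors $(q^{-\lambda}z)^\alpha\in q^{2\ZZ}$.
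\item If $\mu=k\alpha^\vee$ with $k\ne0$, then some $a\in\cA$ has $a_\mu=|W_\mu|/(1-z^\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part 1 is immediate. Part 2 holds in $\cA_t$ by Lemma~\ref{Residues}, since $p_\lambda$ is prime to the root divisors when $t$ is a variable. It survives specialization. For part 3 take
\[
a=\Sym\bigl((1-q^{2k}z^\alpha)^{-1}p_\mu(q^\mu z)(D^\mu-1)\bigr).
\]
It preserves $\cA_0$, because $q^{2\mu}z=s_\alpha z$ when $z^\alpha=q^{-2k}$.
\end{proof}

\begin{defn}
A \emph{conjugation} is a $W$-equivariant antilinear automorphism $\rho$ of $\cB$ such that $\rho(F)=F^*$ for $F\in\CC[\TT]$, and whose extension to $\cB_\loc$ satisfies $\rho(\cA)=\cA$.
\end{defn}

A conjugation sends $\CC[\TT]r^\lambda$ onto $\CC[\TT]r^{-\lambda}$. Hence $\rho(r^\lambda[F])=r^{-\lambda}[u_\lambda F^*]$ for monomials $u_\lambda$, and
\begin{equation}\label{Const}
(a\rho(b))_0=\sum_\lambda(u_\lambda P_\lambda a_\lambda b_\lambda^*)(q^\lambda z),\qquad
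P_\lambda^*=u_\lambda u_{-\lambda}P_\lambda .
\end{equation}
The second identity comes from applying $\rho$ to $r^\lambda r^{-\lambda}$. For a meromorphic function $w$ we set
\[
w_\lambda(z)=u_\lambda(z)P_\lambda(z)w(q^{-\lambda}z).
\]

Write $\wS=V/\Theta$, where $V=\prod_\alpha\vartheta(q^{-1}z^\alpha)$ and $\Theta=\prod_i\vartheta(y_i)$. Both are quasiperiodic and $W$-invariant. The function $V$ vanishes exactly on the root divisors, to order two. The product formula for $\vartheta$ gives
\begin{equation}\label{Theta}
\vartheta(q^ky)=(-y)^{-k}\vartheta(q^{-k}y),\qquad
\frac{P_\lambda(z)}{\Theta(q^{-\lambda}z)}=\frac1{\Pi_\lambda(z)}\prod_{\xi_i(\lambda)<0}(-y_i)^{-\xi_i(\lambda)},
\end{equation}
where
\[
\Pi_\lambda=\prod_i(q^{1+|\xi_i(\lambda)|}y_i;q^2)_\infty\,(q^{1+|\xi_i(\lambda)|}y_i^{-1};q^2)_\infty .
\]

\begin{lem}\label{SchurRho}
For Hermitian masses there is a conjugation $\rS$ with
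\[
u^{\mathrm S}_\lambda=\prod_{\alpha>0}(-z^\alpha)^{-\alpha(\lambda)}\prod_{\xi_i(\lambda)<0}(-y_i)^{\xi_i(\lambda)}.
\]
For this conjugation $(\wS)_\lambda>0$ almost everywhere on $\TT_c$, for every $\lambda$.
\end{lem}

\begin{proof}
Work with the variable $t$, and put $t^*=t^{-1}$. Let $\rho_0(cD^\lambda)=c^*D^{-\lambda}$ and
\[
M=\prod_{\alpha>0}\vartheta(z^\alpha)\Big/\prod_i(qy_i;q^2)_\infty,\qquad \rS(a)=M\rho_0(a)M^{-1}.
\]
We have
\[
\frac{M(q^\lambda z)}{M(q^{-\lambda}z)}=\frac{p_{-\lambda}}{p_\lambda}\prod_{\alpha>0}(-z^\alpha)^{-\alpha(\lambda)},\qquad
p_\lambda^*=p_\lambda\prod_{\xi_i(\lambda)<0}(-y_i)^{\xi_i(\lambda)}.
\]
So $\rS(r^\lambda)=r^{-\lambda}[u^{\mathrm S}_\lambda]$. The function $M$ is $W$-invariant and has no zero or pole along a root divisor. Therefore conjugation by $M^{\pm1}$ preserves the conditions of Lemma~\ref{Residues}, as does $\rho_0$. Hence $\rS(\cA_t)=\cA_t$.

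By \eqref{Theta}, on $\TT_c$ we have
\[
(\wS)_\lambda=\Pi_\lambda^{-1}\prod_{\alpha>0}q^{\alpha(\lambda)}\bigl|\vartheta(q^{\alpha(\lambda)+1}z^\alpha)\bigr|^2 .
\]
For Hermitian masses $\Pi_\lambda$ is a squared modulus there.
\end{proof}

\subsection{An estimate for the moments}

The ring $\cO=\cA_0\otimes\cA_0$ acts on $\cA$ by $(R\otimes R')\cdot a=RaR'$. Put
\[
\pi_\lambda(R\otimes R')=R(q^{-\lambda}z)R'(q^\lambda z),\qquad (R\otimes R')^\dagger=R'^*\otimes R^*.
\]
Then $(o\cdot a)_\lambda=\pi_\lambda(o)a_\lambda$ and $\pi_\lambda(o^\dagger)=\pi_\lambda(o)^*$. A nonnegative trace satisfies $T(Ra)=T(aR)$ for $R\in\cA_0$, and so
\[
(o\cdot a,b)=(a,o^\dagger\cdot b),\qquad T(o\cdot a)=T(\pi_0(o)a).
\]

Given $z_0\in\TT$, we call $\mu\in\Lambda$ \emph{deep} if its distance to every hyperplane $\alpha^\perp$ exceeds a sufficiently large constant depending on $z_0$. The vectors $\sigma\mu-\sigma'\mu$, $\sigma\ne\sigma'$, are then long.

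\begin{lem}\label{Separate}
Fix $z_0\in\TT$.
\begin{enumerate}
\item For a finite set $\Sigma\subset\Lambda\setminus\{0\}$ there is $o\in\cO$ such that $\pi_\nu(o)=0$ for $\nu\in\Sigma$ and $\pi_0(o)$ has no zeros on $\TT_c$. If all $\nu\in\Sigma$ are long enough, then also $\pi_0(o)(z_0)\ne0$.
\item For deep $\mu$ there is $c\in\CC[\TT]$ with $c(q^\mu z_0)\ne0$ and $c\,\CC[\TT]\subset\pi_\mu(\cO)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. For each $\nu$ choose $\chi$ in a fixed basis of $X$ with $|\chi(\nu)|$ maximal. Let $o$ be the product over $\nu\in\Sigma$ of the elements
\[
\prod_{\sigma,\sigma'\in W}\bigl(z^{\sigma\chi}\otimes1-q^{-2\chi(\nu)}\,1\otimes z^{\sigma'\chi}\bigr).
\]

2. The homomorphism $\pi_\mu$ corresponds to the finite map $\TT\to\TT/W\times\TT/W$, $z\mapsto(q^{-\mu}z,q^\mu z)$. For deep $\mu$, an equality $q^{2\mu}\sigma z_0=\sigma'(q^{2\mu}z_0)$ forces $\sigma'=1$. So $q^\mu z_0$ is the only point in its fiber. Also $q^{2\mu}z_0$ has trivial stabilizer, so the map is unramified at $q^\mu z_0$. If $\mathfrak m\subset\cO$ is the ideal of the image point, it follows that $\CC[\TT]=\pi_\mu(\cO)+\pi_\mu(\mathfrak m)\CC[\TT]$. Nakayama's lemma gives $c$.
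\end{proof}

Part 1 shows that \emph{$a_0$ is regular on $\TT_c$ for all $a\in\cA$}. Indeed, for suitable $o$ we have $\pi_0(o)a_0=o\cdot a\in\cA\cap\CC(\TT)=\cA_0$.

For deep $\mu$ put $x_F=\Sym r^\mu[F]$ and $x^-=\Sym r^{-\mu}$. Apply part 1 to the vectors $\sigma\mu-\sigma'\mu$, $\sigma\neq\sigma'$. We obtain $o\in\cO$ and $e=\pi_0(o)$ with $e(z_0)\neq0$ such that
\begin{equation}\label{Return}
o\cdot(x_FR\,x^-)=e\,\Sym\bigl((FP_\mu)(q^\mu z)\,R(q^{2\mu}z)\bigr)
\qquad(F\in\CC[\TT],\ R\in\cA_0).
\end{equation}

\begin{prop}\label{Estimate}
Let $z_0\in\TT$ and let $\mu$ be deep. There is $g\in\CC[\TT]$ with $g(z_0)\ne0$ and the following property. For every nonnegative trace $T$ and every $S\in\CC[\TT]$ there is a constant $K$ such that
\[
\bigl|T\bigl(\Sym(S(z)g(z)P_\mu(q^\mu z)z^\chi)\bigr)\bigr|\le Kq^{-\chi(\mu)}\qquad\text{for all }\chi\in X.
\]
\end{prop}

\begin{proof}
By linearity we may assume $S=1$. Take $c$ from Lemma~\ref{Separate} and write $cz^\chi=\pi_\mu(o_\chi)$. Then $x_{cz^\chi}=o_\chi\cdot x_1$, so
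\[
\|x_{cz^\chi}\|^2=(o_\chi^\dagger o_\chi\cdot x_1,x_1)=(x_{cc^*},x_1).
\]
This does not depend on $\chi$. Put $g=e(z)c(q^\mu z)$. By \eqref{Return} with $R=1$,
\[
q^{\chi(\mu)}\,T\bigl(\Sym(gP_\mu(q^\mu z)z^\chi)\bigr)=T(x_{cz^\chi}\,x^-e)=\bigl(x_{cz^\chi},\rho^{-1}(x^-e)\bigr).
\]
The right side is bounded by the Cauchy--Schwarz inequality.
\end{proof}

Choose finitely many deep $\mu$ (for $z_0=1$) whose convex hull contains $0$ in its interior. Let $h_1\in\cA_0$ be nonzero and divisible by all the corresponding polynomials $gP_\mu(q^\mu z)$. From now on $h=h_1h_1^*$. It does not depend on the trace.

\subsection{The weight of a nonnegative trace}

In this subsection $T$ is a nonnegative trace and the masses are arbitrary.

\begin{prop}\label{Psi}
There are $\varepsilon>0$ and a unique $W$-invariant holomorphic function $\psi$ on $\{|\Log z|<\varepsilon\}$ such that $T(ha)=\int a_0\psi$ for all $a\in\cA$.
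\end{prop}

\begin{proof}
For each $\chi$, one of the chosen $\mu$ has $\chi(\mu)\le-\varepsilon|\chi|$. So Proposition~\ref{Estimate} gives $|T(h\Sym z^\chi)|\le Kq^{\varepsilon|\chi|}$. The series
\[
\psi=|W|^{-1}\sum_\chi T(h\Sym z^\chi)z^{-\chi}
\]
therefore converges. It is the only invariant function with $T(hR)=\int R\psi$ for all $R\in\cA_0$.

Given $a$, choose $o$ such that $o\cdot a=ka_0\in\cA_0$, where $k=\pi_0(o)$ has no zeros on $\TT_c$. For $R\in\cA_0$ we have
\[
T(hRka)=T(hR\,(o\cdot a))=\int Rka_0\psi .
\]
Take a sequence of $R$ such that $F=1-Rk$ tends to $0$ uniformly on $\TT_c$. Then
\[
|T(hFa)|^2=|(a,hF^*)|^2\le(a,a)\int h|F|^2\psi\longrightarrow0,
\]
and the formula follows.
\end{proof}

We call $w=\psi/h$ the \emph{weight} of $T$.

\begin{prop}\label{Continuation}
The weight extends to a quasiperiodic meromorphic function on $\TT$. The product $w\Theta$ is holomorphic, and $w_\mu\ge0$ on $\TT_c$ for all $\mu$.
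\end{prop}

\begin{proof}
Put
\[
H_\mu(z)=(u_\mu P_\mu)(q^\mu z)\,h(q^{2\mu}z)\psi(z),\qquad
\ell_\mu(F)=\int F(q^\mu z)H_\mu(z).
\]
For a $W_\mu$-invariant Laurent polynomial $F$ let $b_F=|W_\mu|^{-1}\Sym r^\mu[F]$. Proposition~\ref{Psi} and \eqref{Const} give
\begin{equation}\label{Pairing}
(hah,b_F)=|W\mu|\,\ell_\mu(a_\mu F^*)
\end{equation}
whenever $a\in\cA$ and $a_\mu F^*$ is a Laurent polynomial. Since $h\otimes h=(h_1\otimes h_1)^\dagger(h_1\otimes h_1)$, the form $\ell_\mu(F'F^*)$ on $\CC[\TT]^{W_\mu}$ is Hermitian and semidefinite. As $\ell_\mu$ is $W_\mu$-invariant, $\ell_\mu(z^{-\chi})=\overline{\ell_\mu(z^\chi)}$ for all $\chi$.

The series $G_\mu=\sum_\chi\ell_\mu(z^\chi)z^{-\chi}$ converges to $H_\mu(q^{-\mu}z)$ for $|\Log z-\mu|<\varepsilon$. By the symmetry just proved, it also converges for $|\Log z+\mu|<\varepsilon$. Domains of convergence of Laurent series are logarithmically convex. So it converges on the tube over the $\varepsilon$-neighborhood of $[-\mu,\mu]$. Now $\ell_\mu(F)=\int FG_\mu$, and semidefiniteness gives $G_\mu\ge0$ on $\TT_c$.

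Thus $H_\mu$ extends holomorphically to the tube $U_\mu$ over the $\varepsilon$-neighborhood of $[0,-2\mu]$. These tubes contain $\TT_c$ and have connected intersections. Any point of $\TT$ lies in $U_\mu$ for all long $\mu$ in some open cone. Hence $w$ extends meromorphically to $\TT$. On $\TT_c$ we have $G_\mu=|h(q^\mu z)|^2w_\mu$, so $w_\mu\ge0$ there. In particular $w_\mu^*=w_\mu$ and $w^*=w$. With the second identity in \eqref{Const}, this shows that $w$ is quasiperiodic.

Suppose $h(z_0)\ne0$. By (F2) there is $\mu$ with $z_0\in U_\mu$ and $h(q^{2\mu}z_0)\ne0$. Then $P_\mu(q^\mu z)w(z)$ is holomorphic at $z_0$. So is $w\Theta$, because $P_\mu(q^\mu z)$ divides $\Theta$ by \eqref{Theta}. By (F2) again, any point can be moved off $\{h=0\}$ by an element of $q^{2\Lambda}$. Since $w\Theta$ is quasiperiodic, it is holomorphic everywhere.
\end{proof}

\begin{lem}\label{Bessel}
For all $a\in\cA$ and $\mu\in\Lambda$ we have $|W\mu|\int|a_\mu|^2w_\mu\le(a,a)$.
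\end{lem}

\begin{proof}
Let $k=h(q^\mu z)h(q^{-\mu}z)$, so that $k\geq0$ on $\TT_c$ and $kw_\mu=G_\mu$ is bounded there. Choose a nonzero $\delta\in\CC[\TT]^{W_\mu}$ such that $\delta^*a_\mu$ is a Laurent polynomial. For $F\in\CC[\TT]^{W_\mu}$, apply the Cauchy--Schwarz inequality to $a$ and $hb_{\delta F}h$. By \eqref{Pairing} it reads
\[
|W\mu|\,\Bigl|\int a_\mu\overline{k\delta F}\,w_\mu\Bigr|^2\le(a,a)\int|k\delta F|^2w_\mu .
\]
By uniform approximation this holds for all continuous $W_\mu$-invariant $F$ on $\TT_c$. Take $F=\varphi a_\mu/(k\delta)$, where $0\le\varphi\le1$ is continuous, invariant, and zero near the zeros of $k\delta$. We get $|W\mu|\int\varphi|a_\mu|^2w_\mu\le(a,a)$. Now let $\varphi$ increase to $1$ almost everywhere.
\end{proof}

\begin{thr}\label{Weight}
For any masses and any conjugation, the weight of a nonnegative trace $T$ equals $f\wS$ with $f\in C_\rho\cup\{0\}$. If $T$ is positive, then $f\ne0$. Two nonnegative traces with the same $f$ agree on the ideal $\cA h\cA$.
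\end{thr}

\begin{proof}
The function $f=w\Theta/V$ is $W$-invariant and quasiperiodic, and its poles lie on root divisors. Let $\mu=k\alpha^\vee$ with $k\ne0$. By Lemmas~\ref{Properties}(3) and~\ref{Bessel}, the function $w_\mu/(1-z^\alpha)^2$ is integrable. The function $V(q^{-\mu}z)$ vanishes to order exactly two on $\{z^\alpha=1\}$. So (F1) and \eqref{Theta} give
\begin{equation}\label{NoPole}
f(q^{-\mu}z)/\Pi_\mu(z)\ \text{ has no pole along }\{z^\alpha=1\}.
\end{equation}
In particular, $f$ has no pole along $\{z^\alpha=q^{-2k}\}$ for $k\neq0$. Translation by $q^{2\alpha^\vee}$ gives the same for $k=0$. Thus $f\in C_\rho\cup\{0\}$.

If $T$ is positive, then $\int\psi=T(h)=(h_1,h_1)>0$, so $f\neq0$. The last claim follows from Proposition~\ref{Psi} and $T(ahb)=T(hb\rho^2(a))$.
\end{proof}

\section{The case when all masses satisfy $q<|m_i|<q^{-1}$}\label{SecAnnulus}

We assume these inequalities throughout the section.

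\subsection{Positive traces via theta functions}

\begin{lem}\label{Simple}
We have $\cA h\cA=\cA$.
\end{lem}

\begin{proof}
Otherwise the ideal $\cA h\cA\cap\cA_0$ of $\cA_0$ has a common zero $z_0\in\TT$. Choose an open chamber of the arrangement of all $\alpha^\perp$ and $\xi_i^\perp$ whose closure contains $\Log z_0$. Let $\mu$ be deep in this chamber.

If $\xi_i(\mu)>0$, then $|z_0^{\xi_i}|\le1$. The factors $1-q^{1+2j}y_i$, $j\ge0$, of $P_\mu(q^\mu z)$ are then nonzero at $z_0$, since $q|m_i|<1$. If $\xi_i(\mu)<0$, the same holds for the factors $1-q^{-1-2j}y_i$, since $|m_i|>q$. So $P_\mu(q^\mu z_0)\ne0$.

Use \eqref{Return} with $R=h$, choosing $F$ so that $F(q^\mu z)$ is $1$ at $z_0$ and $0$ on the rest of $Wz_0$. The result lies in $\cA h\cA\cap\cA_0$, so it vanishes at $z_0$. Hence $h(q^{2\mu}z_0)=0$ for all such $\mu$, contrary to (F2).
\end{proof}

\begin{thr}\label{Annulus}
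For any conjugation $\rho$, the formula $T_f(a)=\int a_0f\wS$ defines an isomorphism from $C_\rho$ onto the cone of positive traces. Every nonzero nonnegative trace is positive.
\end{thr}

\begin{proof}
Let $f\in C_\rho$ and $w=f\wS$. Both $w$ and $a_0$ are regular on $\TT_c$, so $T_f$ is defined. By \eqref{Const},
\[
(a\rho(b))_0\,w=\sum_\lambda(a_\lambda b_\lambda^*w_\lambda)(q^\lambda z).
\]
By \eqref{Theta}, $w_\lambda$ is a monomial times $(fV)(q^{-\lambda}z)/\Pi_\lambda$. The double zeros of $V(q^{-\lambda}z)$ cancel the poles of $a_\lambda b_\lambda^*$, by Lemma~\ref{Properties}(2). The bounds on the masses show that $\Pi_\lambda$ has no zeros on the tube over $[-\lambda,\lambda]$. We may therefore shift each contour, and obtain
\begin{equation}\label{Form}
T_f(a\rho(b))=\sum_\lambda\int a_\lambda\overline{b_\lambda}\,w_\lambda .
\end{equation}
This form is Hermitian and positive definite. The weight of $T_f$ is $w$, so $f\mapsto T_f$ is injective.

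Conversely, let $T$ be nonnegative with weight $f\wS$. By Theorem~\ref{Weight} and Lemma~\ref{Simple}, $T=T_f$, where $T_0=0$.
\end{proof}

\subsection{The dimension of the cone}

Suppose that the masses are Hermitian, and write $u_\lambda=\gamma_\lambda u^{\mathrm S}_\lambda$. Since $\rho$ and $\rS$ are multiplicative, $\gamma_{\lambda+\mu}(z)=\gamma_\lambda(q^\mu z)\gamma_\mu(q^{-\lambda}z)$. Comparing this with the same identity for $\mu+\lambda$, we find
\[
\gamma_\lambda=\epsilon(\lambda)z^{-B\lambda},
\]
where $B\colon\Lambda\to X$ is symmetric and $\epsilon$ is a character of $\Lambda$. Both are $W$-invariant. Write $B(\lambda,\mu)=(B\lambda)(\mu)$. By Lemma~\ref{SchurRho}, the inequalities defining $C_\rho$ become
\begin{equation}\label{Ineq}
\gamma_\lambda(z)f(q^{-\lambda}z)\ge0\quad\text{on }\TT_c,\qquad\lambda\in\Lambda .
\end{equation}
Reality of these functions gives $f^*=f$ and
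\begin{equation}\label{Level}
f(q^\lambda z)=\bigl(\epsilon(\lambda)/\overline{\epsilon(\lambda)}\bigr)z^{-2B\lambda}f(q^{-\lambda}z).
\end{equation}
Let $E$ be the space of $W$-invariant holomorphic solutions of \eqref{Level}.

\begin{thr}\label{Dimension}
A positive trace exists if and only if $B$ is positive semidefinite and $\epsilon>0$ on $\ker B$. In that case the cone has real dimension $\dim_\CC E<\infty$. If $G=\TT$ and $B$ is positive definite, this dimension is $|X/2B\Lambda|$.
\end{thr}

\begin{proof}
Let $f\in C_\rho$ and $f(z)\neq0$. By \eqref{Level} and the argument principle, the function $x\mapsto f(\lambda(x)z)$ has $2B(\lambda,\lambda)$ zeros in $\CC^\times/q^{2\ZZ}$. So $B\ge0$. If $B\lambda=0$, this function is bounded, hence constant, and \eqref{Ineq} gives $\epsilon(\lambda)>0$.

Conversely, assume these conditions. Neither \eqref{Ineq} nor \eqref{Level} changes if $\epsilon$ is replaced by $\epsilon/|\epsilon|$. So we may assume that $|\epsilon|=1$ and that $\epsilon$ is trivial on $\ker B$. The series
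\[
g(z)=\sum_{\nu\in\Lambda/\ker B}\overline{\epsilon(\nu)}\,q^{B(\nu,\nu)}z^{B\nu}
\]
satisfies $g(q^\lambda z)=\gamma_\lambda(z)g(q^{-\lambda}z)$. For $s\in\Lambda\otimes\RR$ let $g_s(z)=g(q^sz)$. On $\TT_c$,
\[
\gamma_\lambda(z)(g_sg_s^*)(q^{-\lambda}z)=q^{B(\lambda,s)}|g(q^{s+\lambda}z)|^2 .
\]
A nonzero holomorphic function cannot vanish at $q^sz$ for all $s$ in a ball. Integrate $g_sg_s^*$ over a ball of $s$ and average over $W$. This gives $f_1\in C_\rho$ for which all the inequalities \eqref{Ineq} are strict.

Equation \eqref{Level} forces the Laurent coefficient of $z^\chi$ to vanish unless $\chi$ annihilates $\ker B$. It also determines the coefficient of $z^{\chi+2B\lambda}$ from that of $z^\chi$. So $E$ is finite-dimensional. For $G=\TT$ and $B>0$, each class in $X/2B\Lambda$ contributes one convergent series.

Finally, $\{f\in E:f^*=f\}$ is a real form of $E$. For $f$ in it, the left side of \eqref{Ineq} is real. Up to a positive factor it depends only on $\lambda$ modulo $2\Lambda$. Hence $f_1$ is an interior point of $C_\rho$ in this real form.
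\end{proof}

\begin{ex}
Let $G=\CC^\times$ and $\xi_1=\dots=\xi_n=1$. Then $\cA$ is a generalized $q$-Weyl algebra whose parameter $P$ is a monomial times $P_1$. The conjugations of \cite{K1} have $2B=n$. We recover the $n$-dimensional cone of \cite[Theorem~3.7]{K1}.
\end{ex}

\section{The case of arbitrary masses}\label{SecGeneral}

\subsection{The Schur conjugation}

\begin{thr}\label{Schur}
For Hermitian masses, a $\rS$-positive trace exists if and only if $q<|m_i|<q^{-1}$ for all $i$. It is then a positive multiple of $a\mapsto\int a_0\wS$.
\end{thr}

\begin{proof}
By Lemma~\ref{SchurRho}, for any Hermitian masses, $f\in C_{\rS}$ satisfies $f(q^{-\lambda}z)\ge0$ on $\TT_c$ for all $\lambda$. So $f$ descends to the compact manifold $\TT/q^{2\Lambda}$ and is constant. Thus $C_{\rS}=\RR_{>0}$. When all masses lie in the open annulus, Theorem~\ref{Annulus} gives existence and uniqueness.

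Now let $T$ be positive, and suppose that some mass lies outside the open annulus. By Theorem~\ref{Weight} we may scale $T$ so that its weight is $\wS$. We derive a contradiction in three steps.

\emph{Step 1.} Suppose that some $|m_i|$ lies in $q^{2\ZZ+1}$. Then $\vartheta(y_i)$ vanishes on an irreducible divisor $H$ that meets $\TT_c$. So does $\vartheta(1/y_i^*)$, which is a different factor of $\Theta$ because $|m_i|\neq1$. If $H\subset\{z^\alpha=1\}$, the reflection $s_\alpha$ produces two more such factors, of weight $-\xi_i$. In either case $\wS$ has a pole along $H$. By (F1), this contradicts Lemma~\ref{Bessel} for $a=1$.

So $\wS$ is holomorphic near $\TT_c$, and by Hermitian symmetry some $|m_i|>q^{-1}$. Fix a component $H$ of $\{qy_i=1\}$. On $H$ we have $|z^{\xi_i}|<1$. Note that
\begin{equation}\label{Factors}
\Pi_\mu(q^\mu z)\text{ contains the factor }1-qy_j\text{ if }\xi_j(\mu)<0,\text{ and }1-qy_j^{-1}\text{ if }\xi_j(\mu)>0 .
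\end{equation}

\emph{Step 2.} Suppose that $H\subset\{z^\alpha=q^{-2k}\}$. Then $k\ne0$ and $\xi_i$ is proportional to $\alpha$. For $\mu=k\alpha^\vee$ we have $q^\mu H\subset\{z^\alpha=1\}$, and so $\xi_i(\mu)<0$. By \eqref{Factors}, $\Pi_\mu$ vanishes on $q^\mu H$. This contradicts \eqref{NoPole} for $f=1$.

\emph{Step 3.} Suppose that $H$ is not a root divisor. For $R\in\cA_0$ put $d(R)=T(R)-\int R\wS$. Lemma~\ref{Bessel} gives $d(RR^*)\ge0$. So
\[
J=\{R:d(RR^*)=0\}=\{R:d(R\cA_0)=0\}
\]
is a $*$-stable ideal containing $h$, and $RR^*\in J$ implies $R\in J$.

The ideal $J$ is radical: if $R^2\in J$, then $d((RR^*)^2)=0$, so $RR^*\in J$ and $R\in J$. Moreover, every irreducible component $Z$ of its zero set in $\TT/W$ is $*$-stable. Otherwise take $R$ vanishing on all the other components but not on $Z$. Then $RR^*\in J$ and $R\notin J$, which is impossible.

Take $z_0\in H$ and a deep $\mu$ with $\xi_i(\mu)$ so negative that $H$ meets the tube over the open segment $(0,-\mu)$. Let $g$ be as in Proposition~\ref{Estimate}; it does not vanish identically on $H$. For $S\in J$ put
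\[
\Phi=Sg\,P_\mu(q^\mu z)\wS .
\]
Since $d(S\cA_0)=0$, that proposition gives $|\int z^\chi\Phi|\le Kq^{-\chi(\mu)}$. These integrals also decay exponentially, because $\Phi$ is holomorphic near $\TT_c$. Interpolating the two bounds, we see that the Laurent series of $\Phi$ converges near the tube over $[0,-\mu)$. So $\Phi$ has no pole along $H$. By \eqref{Theta}, this means
\begin{equation}\label{Order}
\operatorname{ord}_HS\ \ge\ \operatorname{ord}_H\Pi_\mu(q^\mu z)\qquad\text{for all }S\in J .
\end{equation}
The right side is at least $1$ by \eqref{Factors}. Hence the image of $H$ in $\TT/W$ is a component of the zero set of $J$. It follows that $H^*=\sigma H$ for some $\sigma\in W$.

The monomial $y_i^*(\sigma z)$ equals $y_j^{-1}$ for some $j$. It takes the value $q^{-1}$ on $H$, and its coefficient has modulus $|m_i|$. So its weight is proportional to $\xi_i$ and has the same modulus on $H$ as $z^{\xi_i}$. That modulus is not $1$, so the weight is $\xi_i$. By \eqref{Factors}, the right side of \eqref{Order} is at least $2$.

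On the other hand, $\Log H$ is an affine hyperplane not containing $0$, so only $1\in W$ fixes $H$ pointwise. Thus $\TT\to\TT/W$ is unramified at a generic point of $H$. Since $J$ is radical, it contains some $S$ with $\operatorname{ord}_HS=1$. This contradicts \eqref{Order}.
\end{proof}

\subsection{The case when $G$ is a torus}

Let $G=\TT$, so that $\cA=\cB$, and let the masses and $\rho$ be arbitrary. A \emph{wall} is a divisor $\{y_i=q^{2j+1}\}$ that meets $\TT_c$. There are finitely many. A \emph{flat} is a connected component of an intersection of walls; $\TT$ itself is a flat.

A flat $Y$ is a translate of a subtorus by a point of $\TT_c$, and we identify it with that subtorus. Let $\Lambda_Y$ be its cocharacter lattice, $Y_c=Y\cap\TT_c$, and $d_Yz$ the Haar probability measure on $Y_c$. We call $Y$ \emph{admissible} if $P_\lambda(q^\lambda z)$ vanishes on $Y$ for every $\lambda\notin\Lambda_Y$.

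Write each nonconstant $y_i|_Y$ as $x^k$, where $x$ is a monomial of primitive weight. By the identity
\[
[x^k]_{kn}=\prod_{\zeta^k=1}\prod_{j=0}^{k-1}\bigl[\zeta q^{(k-1-2j)/k}x\bigr]_n,
\]
we obtain monomials $x_j$ on $Y$, of primitive weights $\eta_j$, such that $P_\lambda|_Y=\prod_j[x_j]_{|\eta_j(\lambda)|}$ for $\lambda\in\Lambda_Y$. Let $\Theta_Y$ be the product of $\vartheta(x_j)$ over those $j$ for which $q<|x_j|<q^{-1}$ on $Y_c$. Let $C_Y$ be the cone of functions $w=f/\Theta_Y$, with $f$ holomorphic on $Y$ and possibly zero, such that $w_\lambda\ge0$ on $Y_c$ for all $\lambda\in\Lambda_Y$.

\begin{thr}\label{Abelian}
The cone of nonnegative traces is isomorphic to $\prod_YC_Y$, where $Y$ runs over the admissible flats. The trace attached to $(w^Y)$ is
\[
T(a)=\sum_Y\int_{Y_c}a_0\,w^Y\,d_Yz .
\]
It is positive if and only if $w^\TT\ne0$.
\end{thr}

\begin{proof}
For $w\in C_Y$, the terms of \eqref{Const} with $\lambda\notin\Lambda_Y$ vanish on $Y$. The other terms are treated by the contour shift that gave \eqref{Form}. So $T$ is nonnegative, and it is positive exactly when $w^\TT\ne0$. The measures $w^Yd_Yz$ are mutually singular, so the map is injective.

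Conversely, let $T$ be nonnegative. Commuting with characters shows that $T(a)=T(a_0)$. Apply Bochner's theorem to the functionals $F\mapsto(r^\lambda[F],r^\lambda)$. It gives finite positive measures $\nu=\nu_0$ and $\nu_\lambda$ on $\TT_c$ such that $T(a)=\int a_0\,d\nu$ and
\begin{equation}\label{Shift}
\int F\,d\nu_\lambda=\int(u_\lambda P_\lambda F)(q^\lambda z)\,d\nu\qquad(F\in\CC[\TT]).
\end{equation}
Suppose $\nu\neq0$, and let $Y$ be a minimal flat of positive measure. We will use that for $|c|=1$ the Ces\`aro means of the powers of $z^\chi/c$ converge boundedly on $\TT_c$ to the indicator of $\{z^\chi=c\}$.

First, $Y$ is admissible. Let $\lambda\notin\Lambda_Y$, and choose $\chi$ with $z^\chi=c$ constant on $Y$ and $\chi(\lambda)<0$. By \eqref{Shift}, the integral of $F\cdot(z^\chi/c)^n$ against $P_\lambda(q^\lambda z)\nu$ tends to $0$ as $n\to\infty$, for every $F$. Hence the restriction of $P_\lambda(q^\lambda z)\nu$ to $Y_c$ is zero. The zeros of $P_\lambda(q^\lambda z)$ in $\TT_c$ lie on walls, and the smaller flats in $Y$ have measure zero. So $P_\lambda(q^\lambda z)$ vanishes on $Y$.

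Next, both $\nu|_Y$ and $\nu-\nu|_Y$ satisfy \eqref{Shift} with suitable positive measures on the left. For $\lambda\notin\Lambda_Y$ these are $0$ and $\nu_\lambda$. For $\lambda\in\Lambda_Y$, the relation persists when $\nu$ and $\nu_\lambda$ are multiplied by a character constant on $Y$. Taking Ces\`aro means, it persists when both are multiplied by the indicator of $Y_c$. By induction on the number of flats of positive measure, it remains to show that $\nu|_Y=w\,d_Yz$ with $w\in C_Y$.

Let $h_Y$ be the product of $P_\lambda(q^\lambda z)$ over the vectors of a basis of $\Lambda_Y$ and their negatives. By \eqref{Shift}, the Fourier coefficients of $h_Y\nu|_Y$ decay exponentially. The zeros of $h_Y$ in $Y_c$ have $\nu$-measure zero. So $\nu|_Y=w\,d_Yz$, with $h_Yw$ holomorphic near $Y_c$. By (F1), $w$ itself is holomorphic near $Y_c$.

For $\lambda\in\Lambda_Y$, the Laurent series of $w_\lambda$ near $q^\lambda Y_c$ is the Fourier series of the positive measure $\nu_\lambda|_Y$. As in Proposition~\ref{Continuation}, it follows that $w_\lambda\ge0$ on $Y_c$, that $w$ extends to a quasiperiodic meromorphic function on $Y$, and that $P_\lambda(q^\lambda z)w(z)$ is holomorphic near the tube over $[0,-2\lambda]$.

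The poles of $w$ therefore lie on divisors $\{z^\eta=c\}$, with $\eta$ one of the $\eta_j$. We show that $w\Theta_Y$ has no pole on such a divisor. Since $\eta$ is primitive, quasiperiodicity lets us assume $1\le|c|<q^{-2}$. If $|c|=1$, then $w$ has no pole there. Otherwise choose $\lambda\in\Lambda_Y$ with $\eta(\lambda)=1$. The divisor meets the tube over $[0,-2\lambda]$, so the order of the pole of $w$ is at most the order of vanishing of $P_\lambda(q^\lambda z)$. The only factors that can vanish are $1-qx_j$ with $\eta_j=\eta$ and $1-q^{-1}x_j$ with $\eta_j=-\eta$. In both cases vanishing forces $q<|x_j|<q^{-1}$ on $Y_c$. So these factors also occur in $\Theta_Y$, and $w\in C_Y$.
\end{proof}

\begin{ex}
For a generalized $q$-Weyl algebra, the admissible flats are $\CC^\times$ and the points $z\in S^1$ with $P(qz)=P(q^{-1}z)=0$. Each such point contributes a factor $\RR_{\ge0}$, and $\Theta_{\CC^\times}$ involves only the roots of $P$ in the open annulus. This is \cite[Theorem~4.7]{K1}.
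\end{ex}

\end{document}
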